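\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Udot}{\dot{\mathcal{U}}}
\newcommand{\onen}{\mathbf{1}_n}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\UL}{\mathbf{U}(\fsl_2[t])}
\newcommand{\UZL}{{}_{\Z}\mathbf{U}(\fsl_2[t])}
\newcommand{\dUL}{\dot{\mathbf{U}}(\fsl_2[t])}
\newcommand{\dUZL}{{}_{\Z}\dot{\mathbf{U}}(\fsl_2[t])}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
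\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\NH}{NH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[The trace of categorified quantum $\fsl_2$]{A short computation of the trace of categorified quantum $\mathfrak{sl}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beliakova, Habiro, Lauda and \v{Z}ivkovi\'c identified the trace of Lauda's $2$-category $\U^*$ with the idempotented integral form of the current algebra $\UL$. We give a short proof of this theorem over $\Z$, working from the relations of $\U^*$. Both categories act faithfully on tensor products of generic two-dimensional evaluation modules, and they have the same image. The proof uses no thick calculus, no basis theorem for $2$-morphisms, and no prior knowledge of a basis of the integral form.
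\end{abstract}

\maketitle

\section{Introduction}

An additive category $\C$ has two standard decategorifications. The split Grothendieck group $K_0(\C)$ is built from its objects, and the \emph{trace}
\[
\Tr(\C)=\Bigl(\bigoplus_{X}\End_\C(X)\Bigr)\Big/\Span\{fg-gf\mid f\colon X\to Y,\ g\colon Y\to X\}
\]
is built from its endomorphisms. Sending an object to the class of its identity gives a map $h\colon K_0(\C)\to\Tr(\C)$. Applied to the hom-categories of an additive $2$-category, either construction produces a linear category, that is, a category enriched in abelian groups.

Lauda \cite{Lau1} introduced a $2$-category $\U$ whose Karoubi envelope $\Udot$ categorifies quantum $\fsl_2$, together with a variant $\U^*$ in which $2$-morphisms of all degrees are allowed. We take both with integer coefficients. The trace of $\U^*$ is described by the \emph{current algebra} $\UL$, the enveloping algebra of $\fsl_2\otimes\Q[t]$, which is generated by $E_r=E\otimes t^r$, $F_r=F\otimes t^r$ and $H_r=H\otimes t^r$ for $r\ge0$. Our purpose is to give a simple proof of the following theorem of Beliakova, Habiro, Lauda and \v{Z}ivkovi\'c.

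\begin{thm}[{\cite[Theorem 1.2]{BHLZ}}]\label{main}
There is an isomorphism of linear categories
\[
\dUZL\cong\Tr(\U^*),
\]
where $\dUZL$ is the idempotented integral form of the current algebra.
\end{thm}

The integral form is defined in Section \ref{sec:current}, and the isomorphism is made explicit in Section \ref{sec:main}.

The proof in \cite{BHLZ} starts from the basis of $2$-morphisms supplied by the thick calculus of \cite{KLMS}. It builds a projection from this basis and shows by diagrammatic inductions that the projection is a trace. It then computes products of divided powers with Schur functions, checks the current algebra relations on diagrams, and compares the result with Garland's basis \cite{Gar}. A second proof, over a field and for all ADE types, was given by Beliakova, Habiro, Lauda and Webster \cite{BHLW}. It passes through the identification of traces of cyclotomic quotients with Weyl modules, which was also obtained in \cite{SVV}. Related trace computations appear in \cite{Ziv,EL}.

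We let both sides of Theorem \ref{main} act on the spaces $V_N=(K^2)^{\otimes N}$, where $K=\Q(z_1,\dots,z_N)$. The current algebra acts by evaluating $t$ at $z_i$ in the $i$th factor. The trace acts through ordinary traces of explicit matrices. This has three advantages.
\begin{itemize}
\item Only spanning sets are needed. A single matrix entry shows that they act independently, for both categories at once.
\item No relation of the current algebra has to be checked in the trace, since the two categories are compared inside one category of matrices.
\item The integral forms are matched by monomial symmetric polynomials and one identity of $2\times2$ matrices.
\end{itemize}
Apart from elementary facts on symmetric functions, the results we quote are the structure of the nilHecke ring, two standard bubble identities, and the spanning half of the Poincar\'e--Birkhoff--Witt theorem.

Several of the ideas have earlier sources. Proving injectivity by acting on a family of modules is the strategy of \cite{BHLW}, and $V_N$ is a generic fibre of a global Weyl module \cite{CP}. Our matrices are modelled on the fixed point localization of Lauda's action on equivariant cohomology of flag varieties \cite{Lau2}. Generic eigenvalues for the dots are also used by Webster \cite{Web}, and similar state sums by Robert and Wagner \cite{RW}. Proposition \ref{braid} is known \cite[Section 8]{Lau1} and is a case of the spanning theorem of \cite{KL}. We include a direct proof over $\Z$, adapted from the braiding arguments of Alexander \cite{Ale} and Vogel \cite{Vog}. The generating function notation follows \cite{BSW}, and Lemma \ref{cartan} is a version of an identity of Garland \cite{Gar}.

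The paper \cite{BHLZ} also determines the trace of $\Udot$.

\begin{thm}[{\cite[Theorem 1.1]{BHLZ}}]\label{companion}
The functor $h\colon K_0(\Udot)\to\Tr(\Udot)$ is an isomorphism, so $\Tr(\Udot)$ is the idempotented integral form of quantum $\fsl_2$. The Hochschild--Mitchell homology $\HH_i(\Udot(n,m))$ vanishes for all $i>0$ and $n,m\in\Z$.
\end{thm}

This statement is a quick consequence of \cite{KLMS}. We recall the deduction for completeness and claim no simplification of it. It is not used for Theorem \ref{main}.

Section \ref{sec:U} recalls the $2$-category $\U^*$, and Section \ref{sec:span} gives a spanning set for its trace. Sections \ref{sec:rep} and \ref{sec:current} construct the two actions on $V_N$. We prove Theorem \ref{main} in Section \ref{sec:main} and Theorem \ref{companion} in Section \ref{sec:dot}.

\section{The $2$-category $\U^*$}\label{sec:U}

\subsection{Symmetric functions and the nilHecke ring}

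Let $\Pol_a=\Z[x_1,\dots,x_a]$ and $\Sym_a=\Pol_a^{S_a}$. Let $\Sym=\Z[e_1,e_2,\dots]$ be the ring of symmetric functions. The power sums $p_1,p_2,\dots$ freely generate $\Sym\otimes\Q$.

The \emph{nilHecke ring} $\NH_a$ is the ring of operators on $\Pol_a$ generated by the $x_k$ and the divided differences $\tau_k=(x_k-x_{k+1})^{-1}(1-s_k)$, where $s_k$ exchanges $x_k$ and $x_{k+1}$. It is spanned by the elements $p\,\tau_w$ with $p\in\Pol_a$ and $w\in S_a$. The module $\Pol_a$ is free of rank $a!$ over $\Sym_a$, and $\NH_a=\End_{\Sym_a}(\Pol_a)$; see \cite[Section 3]{Lau1} or \cite[Section 2.1]{KLMS}. Hence the matrix trace induces an isomorphism
\begin{equation}\label{nhtrace}
\tr\colon\NH_a/[\NH_a,\NH_a]\xrightarrow{\ \cong\ }\Sym_a .
\end{equation}

\subsection{Generators and relations}

The objects of $\U^*$ are the integers, called weights. The $1$-morphisms are direct sums of shifts of \emph{words} in the letters $\E\colon n\to n+2$ and $\F\colon n\to n-2$. In $\U^*$ a word is isomorphic to all its shifts, so we omit them. We write $W\onen$ to indicate that the word $W$ starts at weight $n$, on the right.

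We write $\circ$ for vertical and $\otimes$ for horizontal composition. A word also denotes its identity $2$-morphism, and $\otimes$ is omitted next to a word. The $2$-morphisms are generated by the dot $x\colon\E\to\E$, the crossing $\tau\colon\E\E\to\E\E$, and the cups and caps
\[
\eta\colon\onen\to\F\E\onen,\quad \eps\colon\E\F\onen\to\onen,\quad
\eta'\colon\onen\to\E\F\onen,\quad \eps'\colon\F\E\onen\to\onen .
\]
In pictures $\E$ points up, $\eta,\eps$ point to the right, and $\eta',\eps'$ point to the left. A subscript $a$ denotes $a$ nested cups or caps.

The two \emph{mates} of $y\in\End(\E^a)$ are
\[
y^*=(\F^a\eps_a)\circ(\F^ay\F^a)\circ(\eta_a\F^a),\qquad
{}^*y=(\eps'_a\F^a)\circ(\F^ay\F^a)\circ(\F^a\eta'_a).
\]
The left and right \emph{closures} of $y\in\End(\E^{a+1})$ are
\[
\cl_L(y)=(\eps'\E^a)\circ(\F y)\circ(\eta\E^a),\qquad
\cl_R(y)=(\E^a\eps)\circ(y\F)\circ(\E^a\eta').
\]
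The sideways crossings $\sigma\colon\E\F\to\F\E$ and $\sigma'\colon\F\E\to\E\F$ are
\[
\sigma=(\F\E\eps)\circ(\F\tau\F)\circ(\eta\E\F),\qquad
\sigma'=(\eps'\E\F)\circ(\F\tau\F)\circ(\F\E\eta').
\]
For a Laurent series in $u^{-1}$, let $\res$ denote the coefficient of $u^{-1}$. Put $X=(u-x)^{-1}=\sum_{r\ge0}x^ru^{-r-1}$. In this notation the relations of \cite{Lau1}, as listed in \cite[Section 5.2]{BHLZ}, are the following.

\begin{enumerate}
\item[(U1)] The pairs $(\eta,\eps)$ and $(\eta',\eps')$ satisfy the zigzag identities. Moreover $x^*={}^*x$ and $\tau^*={}^*\tau$.
\item[(U2)] Dots and crossings define an action of $\NH_a$ on $\E^a\onen$, with the strands numbered from the left.
\item[(U3)] For each weight $n$ there is a series $B=B_n=u^n+\beta_1u^{n-1}+\beta_2u^{n-2}+\cdots$ with coefficients in $\End(\onen)$ such that
\[
\cl_L(x^r)=\res(u^rB),\qquad \cl_R(x^r)=\res(u^rB^{-1})\qquad(r\ge0).
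\]
\item[(U4)] $\cl_L(\tau)=\res(B\otimes X)$ and $\cl_R(\tau)=-\res(X\otimes B^{-1})$.
\item[(U5)] On $\E\F\onen$ and on $\F\E\onen$, respectively,
\begin{align*}
1+\sigma'\circ\sigma&=\res\bigl((X\F)\circ\eta'\circ B\circ\eps\circ(X\F)\bigr),\\
1+\sigma\circ\sigma'&=\res\bigl((\F X)\circ\eta\circ B^{-1}\circ\eps'\circ(\F X)\bigr).
\end{align*}
\end{enumerate}

Here $\beta_k$ is the counterclockwise bubble of degree $2k$, real or fake. Relation (U3) determines $B$. It combines the values of the bubbles of degree at most zero with the infinite Grassmannian relation. Any polynomial in the $\beta_k$ will be called a \emph{bubble}.

We also use the bubble slide identity
\begin{equation}\label{slide}
B_{n+2}\,\E\onen=(u-x)^2\otimes B_n .
\end{equation}
This and the infinite Grassmannian relation are derived in \cite[Section 5]{Lau1}, and both hold over $\Z$; see also \cite{KLMS}.

\subsection{Some classes in the trace}

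Composition in $\Tr(\U^*)$ is given by $[f][g]=[f\otimes g]$. The class of an endomorphism of a direct sum is the sum of the classes of its diagonal entries. Thus $\Tr(\U^*)$ is spanned by classes of endomorphisms of words.

For $f\in\Sym_a$ choose $y\in\NH_a$ with $\tr y=f$, and set
\[
\sE^{(a)}_f=[y],\qquad \sF^{(a)}_f=[y^*].
\]
These classes do not depend on $y$, by \eqref{nhtrace} and because $y\mapsto y^*$ reverses products. For $\phi\in\Sym$, let $\sH_\phi$ be the class of the bubble obtained from $\phi$ by substituting $(-1)^k\beta_k$ for $e_k$.

\section{A spanning set for the trace}\label{sec:span}

\subsection{Endomorphisms of $\E^a$}

Let $\R_a\subset\End(\E^a\onen)$ be the subring generated by $\NH_a$ and the bubbles in all regions. By \eqref{slide}, it is spanned by the elements $\beta\otimes y$, and also by the elements $y\otimes\beta$, where $y\in\NH_a$ and $\beta$ is a bubble.

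\begin{lem}\label{closure}
Both $\cl_L$ and $\cl_R$ map $\R_{a+1}$ into $\R_a$.
\end{lem}

\begin{proof}
Since $\cl_R(\beta\otimes y)=\beta\otimes\cl_R(y)$, it suffices to treat $y\in\NH_{a+1}$. A permutation in $S_{a+1}$ has a reduced expression containing $s_a$ at most once. Also $x_{a+1}$ commutes with $\NH_a$, and $\tau_ax_{a+1}^r-x_a^r\tau_a$ is a polynomial. Therefore
\[
\NH_{a+1}=\sum_{r\ge0}\NH_ax_{a+1}^r+\NH_a\tau_a\NH_a,
\]
where the last term is absent if $a=0$. The map $\cl_R$ is a map of $\NH_a$-bimodules. It sends $x_{a+1}^r$ and $\tau_a$ into $\R_a$ by (U3) and (U4). The argument for $\cl_L$ is the mirror image.
\end{proof}

\begin{prop}\label{braid}
We have $\End(\E^a\onen)=\R_a$ for all $a\ge0$ and $n\in\Z$.
\end{prop}

\begin{proof}
A \emph{layer} is a $2$-morphism $W\gamma W'$, where $W,W'$ are words and $\gamma$ is a bubble or one of $x,\tau,\eta,\eps,\eta',\eps'$. A \emph{diagram} is a vertical composite of layers. Its \emph{complexity} is the number of layers with $\gamma=\eta'$ or $\gamma=\eps'$. We show that every diagram $D\colon\E^a\onen\to\E^a\onen$ lies in $\R_a$, by induction on the complexity, for all $a$ and $n$ together.

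Suppose that the complexity is zero. Then each strand $\F$ runs from a cup $\eta$ to a cap $\eps$, and the intervening layers lie to its left or to its right. The zigzag identity removes this strand:
\[
(W_3\eps W_4)\circ(f\F g)\circ(W_1\eta W_2)=(W_3g)\circ(fW_2)
\]
for $f\colon W_1\to W_3\E$ and $g\colon\E W_2\to W_4$. After all such strands are removed, only dots, crossings and bubbles remain. Hence $D\in\R_a$.

For the inductive step we use two identities:
\begin{align}
\eta'\E&=-(\E\sigma)\circ(\tau\F)\circ(\E\eta')
 +\res\bigl((\E\F X)\circ(\E\eta)\circ(X\otimes B^{-1})\bigr),\label{cup}\\
\E\eps'&=-(\eps'\E)\circ(\F\tau)\circ(\sigma\E)
 +\res\bigl((B\otimes X)\circ(\eps\E)\circ(X\F\E)\bigr).\label{cap}
\end{align}
To obtain them, apply (U5) to the subword $\F\E$ in the target of $\eta'\E$, respectively to the subword $\E\F$ in the source of $\E\eps'$, and cancel one zigzag in each term. Note that $\sigma$ and the residue terms have complexity zero. So, up to sign and terms of lower complexity, a cup $\eta'$ can be moved to the right past a letter $\E$, at the cost of adding layers of complexity zero above it. In the same way, a cap $\eps'$ can be moved to the left past a letter $\E$, adding layers below it.

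Suppose that $D$ contains a cup $\eta'$, and take the lowest one. It can be interchanged with the layer $W\gamma W'$ just below it, unless it is inserted between the two letters of the target of $\gamma$. In that case $\gamma$ is $\tau$ or $\eta$, so the second letter is $\E$. We move the cup past this letter by \eqref{cup} and then interchange. Each step reduces the number of layers below the cup. When none is left, we move the cup to the far right by \eqref{cup}.

Thus, modulo diagrams of lower complexity, $D$ is equal up to sign to
\[
D'\circ(\E^a\eta')=\cl_R\bigl((D'\E)\circ(\E^{a+1}\eta)\bigr),
\]
where $D'$ has lower complexity than $D$. The argument of $\cl_R$ lies in $\R_{a+1}$ by induction, so $D\in\R_a$ by Lemma \ref{closure}.

If $D$ contains a cap $\eps'$, we push the highest one upwards instead. The only obstacles are the sources of $\tau$ and $\eps$. Both begin with $\E$, so \eqref{cap} applies. We arrive at
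\[
(\eps'\E^a)\circ D'=\cl_L\bigl((\eps\E^{a+1})\circ(\E D')\bigr)
\]
with $D'$ of lower complexity, and conclude as before.
\end{proof}

\subsection{Generators of the trace}

For $n,m\in\Z$ set
\[
T(n,m)=\bigoplus_{a,b\ge0,\ 2(a-b)=m-n}\Sym_b\otimes\Sym\otimes\Sym_a .
\]

\begin{prop}\label{span}
The map
\[
\theta\colon T(n,m)\to\Tr(\U^*)(n,m),\qquad g\otimes\phi\otimes f\mapsto\sF^{(b)}_g\,\sH_\phi\,\sE^{(a)}_f
\]
is surjective.
\end{prop}

\begin{proof}
Let $D$ be an endomorphism of a word $W$ with $a$ letters $\E$ and $b$ letters $\F$. We show that $[D]$ is in the image of $\theta$ by induction on $a+b$.

Write $\equiv$ for equality modulo sums of $2$-morphisms that factor through words of length less than $a+b$. By the trace relation and induction, we may replace $D$ by any $D'\equiv D$. By (U5), a sideways crossing $\sigma$ applied inside a word of length $a+b$ is invertible modulo $\equiv$. Conjugating by such crossings, we may assume that $W=\F^b\E^a$. Let $S\colon\E^a\F^b\to\F^b\E^a$ be the composite of $ab$ crossings $\sigma$. It too is invertible modulo $\equiv$.

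Bending $b$ strands at each end gives a bijection
\[
\End(\E^{a+b})\to\Hom(\E^a\F^b,\F^b\E^a),\qquad
G\mapsto\widehat G=(\F^b\E^a\eps_b)\circ(\F^bG\F^b)\circ(\eta_b\E^a\F^b).
\]
By Proposition \ref{braid}, $D\circ S$ is a linear combination of $2$-morphisms $\widehat G$ with $G=\beta\otimes Y$, where $Y$ is a permutation diagram $\tau_w$ with dots at the ends of its strands. Moving a dot through a crossing only adds terms with fewer crossings. So, for each $w$, we may prescribe at which end of each strand the dots are placed.

Let $j$ be the number of strands of $w$ that join the first $b$ lower endpoints to the first $a$ upper endpoints. Factoring $w$ through the shortest element of its $(S_a\times S_b,\,S_b\times S_a)$-double coset gives
\[
Y=(y_1\otimes y_2)\circ(\E^jC_j\E^j)\circ(y_3\otimes y_4),\qquad y_1,y_4\in\NH_a,\quad y_2,y_3\in\NH_b,
\]
where $C_j$ crosses a block of $b-j$ strands with a block of $a-j$ strands. Hence
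\[
\widehat G=(y_3^*\otimes\beta\otimes y_1)\circ\widehat{\E^jC_j\E^j}\circ(y_4\otimes y_2^*).
\]
If $j>0$, the $2j$ vertical strands become cups and caps. The middle factor then passes through $\E^{a-j}\F^{b-j}$, and $\widehat G\equiv0$. If $j=0$, the middle factor is $S$. In this case every strand meets $y_1$ or $y_3$, and we may put the dots and the crossings within each block there, so that $y_2=y_4=1$.

Cancelling $S$, we find that $D$ is congruent to a linear combination of $2$-morphisms $y_3^*\otimes\beta\otimes y_1$. Their classes $[y_3^*][\beta][y_1]$ lie in the image of $\theta$.
\end{proof}

\section{A state sum representation of $\U^*$}\label{sec:rep}

\subsection{The construction}

Fix $N\ge0$ and let $K=\Q(z_1,\dots,z_N)$. For $I\subset\{1,\dots,N\}$, put $\nu_k(I)=1$ if $k\in I$ and $\nu_k(I)=-1$ otherwise. The \emph{weight} of $I$ is $\sum_k\nu_k(I)=2|I|-N$. Define
\[
B_I(u)=\prod_k(u-z_k)^{\nu_k(I)},\qquad c_k(I)=\prod_{l\ne k}(z_k-z_l)^{\nu_l(I)} .
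\]
Note that $c_k(I)$ does not change when $k$ is added to or removed from $I$.

A \emph{state} of a word $W\onen$ labels each region by a subset of the corresponding weight. Read from right to left, each $\E$ must add one element and each $\F$ must remove one. This element is the \emph{colour} of the letter. Once the rightmost subset is given, we write a state as the list $\ket{k_1k_2\cdots}$ of its colours, from left to right.

Let $\Gamma(W)_{J,I}$ be the $K$-vector space with basis the states having $J$ on the far left and $I$ on the far right. It is finite dimensional, and
\begin{equation}\label{tensor}
\Gamma(WW')_{J,I}=\bigoplus_L\Gamma(W)_{J,L}\otimes\Gamma(W')_{L,I}.
\end{equation}
Let the generators act as follows, where $I$ is the rightmost subset:
\begin{align*}
x\ket{k}&=z_k\ket{k}, &
\tau\ket{kl}&=\frac{\ket{kl}+\ket{lk}}{z_k-z_l},\\
\eta(1)&=\sum_{j\notin I}\ket{jj}, &
\eps\ket{kl}&=\delta_{kl},\\
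\eta'(1)&=\sum_{i\in I}c_i(I)^{-1}\ket{ii}, &
\eps'\ket{kl}&=\delta_{kl}\,c_k(I).
\end{align*}
These maps preserve the two outer subsets. We extend them to composites by \eqref{tensor}.

\begin{prop}\label{rep}
These maps satisfy (U1)--(U5), with $B$ acting as $B_I$ in a region labelled $I$. Thus every $2$-morphism $D\colon W\to W'$ of $\U^*$ gives linear maps $\Gamma(D)_{J,I}\colon\Gamma(W)_{J,I}\to\Gamma(W')_{J,I}$, compatibly with both compositions.
\end{prop}

\begin{proof}
(U1) The zigzag identities hold because $c_k$ takes the same value on both sides of a strand of colour $k$. Identify the states of $\F^a$ with those of $\E^a$ read backwards. Then $y^*$ acts as the transpose of $y$. The mate ${}^*y$ acts as this transpose conjugated by a diagonal matrix, whose entry at a state is the product of the factors $c_k$ of its strands. For $a=2$ this entry is
\[
c_k(I\cup\{l\})\,c_l(I)=-\prod_{q\ne k,l}\bigl((z_k-z_q)(z_l-z_q)\bigr)^{\nu_q(I)},
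\]
which is symmetric in $k,l$. So for $a=1,2$ the diagonal matrix is scalar on each $\Gamma(\F^a)_{J,I}$, and the mates agree.

(U2) The space $\Gamma(\E^a)_{J,I}$ vanishes unless $J=I\sqcup A$ with $|A|=a$, in which case its basis consists of the orderings of $A$. Make $K$ a $\Sym_a$-algebra by evaluation at the variables $z_A=(z_k)_{k\in A}$. The map
\begin{equation}\label{eval}
\Pol_a\otimes_{\Sym_a}K\to\Gamma(\E^a)_{J,I},\qquad
p\mapsto\sum p(z_{k_1},\dots,z_{k_a})\ket{k_1\cdots k_a},
\end{equation}
where the sum is over these orderings, intertwines the dots and crossings with the generators of $\NH_a$. It is onto by interpolation, hence bijective, since both sides have dimension $a!$. This proves (U2).

For the remaining relations, let $i,i'$ range over $I$ and $j,j'$ over its complement, and write $c_k=c_k(I)$. For a rational function expanded at infinity, $\res$ is the sum of the residues at the finite poles. The function $B_I$ has residue $c_j$ at $z_j$, and a simple zero with derivative $c_i$ at $z_i$. Likewise $B_I^{-1}$ has residue $c_i^{-1}$ at $z_i$, and a simple zero with derivative $c_j^{-1}$ at $z_j$.

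(U3) The two circles act as $\sum_jz_j^rc_j=\res(u^rB_I)$ and $\sum_iz_i^rc_i^{-1}=\res(u^rB_I^{-1})$.

(U4) Let $I$ label the region containing the curl. Then $\cl_L(\tau)$ acts on $\ket{i}$, and $\cl_R(\tau)$ on $\ket{j}$, by the respective scalars
\[
\sum_j\frac{c_j}{z_j-z_i}=\res\frac{B_I}{u-z_i},\qquad
\sum_i\frac{c_i^{-1}}{z_j-z_i}=-\res\frac{B_I^{-1}}{u-z_j}.
\]

(U5) With $I$ on the right, the states of $\E\F$ are $\ket{ji}$ and $\ket{ii}$, and those of $\F\E$ are $\ket{ij}$ and $\ket{jj}$. From the definitions and the equality $c_i(I\cup\{j\})=(z_i-z_j)^2c_i$ we get
\begin{align*}
\sigma\ket{ji}&=\frac{\ket{ij}}{z_i-z_j}, &
\sigma\ket{ii}&=\sum_j\frac{\ket{jj}}{z_j-z_i},\\
\sigma'\ket{ij}&=(z_j-z_i)\ket{ji}, &
\sigma'\ket{jj}&=\sum_i\frac{c_j}{c_i}\,\frac{\ket{ii}}{z_j-z_i}.
\end{align*}
On $\ket{ji}$ and $\ket{ij}$, both sides of (U5) vanish. On the other states, the matrix entries of (U5), multiplied by $c_{i'}$ and $c_j^{-1}$ respectively, are
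\begin{align*}
\delta_{ii'}c_i+\sum_j\frac{c_j}{(z_j-z_i)(z_j-z_{i'})}&=\res\frac{B_I}{(u-z_i)(u-z_{i'})},\\
\delta_{jj'}c_j^{-1}+\sum_i\frac{c_i^{-1}}{(z_i-z_j)(z_i-z_{j'})}&=\res\frac{B_I^{-1}}{(u-z_j)(u-z_{j'})}.
\end{align*}
In each line the left side is the sum of the residues of the function on the right.
\end{proof}

\subsection{The action of the trace}

Let $V_N$ be the $K$-vector space with basis $v_I$, $I\subset\{1,\dots,N\}$, and let $V_N(n)$ be the span of the $v_I$ of weight $n$. Define a linear category $\M$ with objects $n\in\Z$ by
\[
\M(n,m)=\prod_{N\ge0}\Hom_K\bigl(V_N(n),V_N(m)\bigr),
\]
where $K$ depends on $N$. For an endomorphism $D$ of a word $W\onen$ and $I$ of weight $n$, put
\[
\chi[D]\,v_I=\sum_J\tr\bigl(\Gamma(D)_{J,I}\bigr)\,v_J .
\]
The trace of matrices is cyclic, additive on direct sums and multiplicative on tensor products. By \eqref{tensor}, we obtain a linear functor $\chi\colon\Tr(\U^*)\to\M$.

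Let $\phi\mapsto\phi(I)$ be the ring homomorphism $\Sym\to K$ given by the equivalent formulas
\begin{equation}\label{phiI}
p_r(I)=\sum_k\nu_k(I)z_k^r,\qquad
\sum_{r\ge0}e_r(I)s^r=\prod_k(1+sz_k)^{\nu_k(I)} .
\end{equation}
For $f\in\Sym_a$, $g\in\Sym_b$ and $\phi\in\Sym$ we have
\begin{equation}\label{ops}
\begin{gathered}
\chi(\sE^{(a)}_f)\,v_I=\sum_{A\cap I=\emptyset,\ |A|=a}f(z_A)\,v_{I\cup A},\qquad
\chi(\sH_\phi)\,v_I=\phi(I)\,v_I,\\
\chi(\sF^{(b)}_g)\,v_I=\sum_{C\subset I,\ |C|=b}g(z_C)\,v_{I\setminus C}.
\end{gathered}
\end{equation}
Indeed, the formula for $\sE$ follows from \eqref{eval}, and the one for $\sF$ follows by transposition. The formula for $\sH$ holds because the coefficients of $B_I$ are the $(-1)^re_r(I)$.

\begin{lem}\label{indep}
The map $\Theta=\chi\theta\colon T(n,m)\to\M(n,m)$ is injective, and so is its $\Q$-linear extension to $T(n,m)\otimes\Q$.
\end{lem}

\begin{proof}
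Let $\xi\in T(n,m)\otimes\Q$ be nonzero. Let $\xi_a\in\Sym_b\otimes\Sym\otimes\Sym_a\otimes\Q$ be its nonzero component with the largest $a$. It is a polynomial in $b+a$ variables and in $p_1,\dots,p_d$, for some $d$.

Take $N$ large with $N\equiv n\pmod 2$. Choose $I$ of weight $n$, a set $A$ of size $a$ disjoint from $I$, and a set $C\subset I$ of size $b$. To pass from $I$ to $(I\cup A)\setminus C$, one has to add every element of $A$. So only $\xi_a$ contributes to the corresponding matrix entry of $\Theta(\xi)$, and by \eqref{ops} this entry is
\[
\xi_a\bigl(z_C;\ p_1(I\cup A),\dots,p_d(I\cup A);\ z_A\bigr).
\]
The arguments are algebraically independent over $\Q$. Indeed, the Jacobian of the $p_r(I\cup A)$ with respect to any $d$ variables $z_k$ with $k\notin A\cup C$ is a nonzero multiple of a Vandermonde determinant. Hence the entry is nonzero.
\end{proof}

\section{The linear category $\dUZL$}\label{sec:current}

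\subsection{Definitions}

The integral form $\UZL$ is the subring of $\UL$ generated by the divided powers $E_r^{(a)}=E_r^a/a!$ and $F_r^{(a)}=F_r^a/a!$. The idempotented version $\dUL$ is the linear category with objects $n\in\Z$ and
\[
\dUL(n,m)=\UL\big/\bigl(\UL(H_0-n)+(H_0-m)\UL\bigr).
\]
Composition is induced by multiplication of elements of the appropriate weights. The subcategory $\dUZL$ consists of the images of the elements of $\UZL$.

\subsection{Evaluation modules}

Identify $V_N$ with $(K^2)^{\otimes N}$, so that $v_I$ has the highest weight vector in the positions $k\in I$ and the lowest weight vector in the others. Write $E_{[k]},F_{[k]},H_{[k]}$ for the standard action of $\fsl_2$ on the $k$th factor. The current algebra acts on $V_N$ by
\[
E_r\mapsto\sum_kz_k^rE_{[k]},\qquad F_r\mapsto\sum_kz_k^rF_{[k]},\qquad H_r\mapsto\sum_kz_k^rH_{[k]} .
\]
This defines a linear functor $\rho\colon\dUL\to\M$.

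Let $\lambda=(\lambda_1\ge\dots\ge\lambda_a\ge0)$, and let $a_r$ be the number of entries equal to $r$, for $r\ge0$. Put $E_\lambda=\prod_rE_r^{(a_r)}$ and $F_\lambda=\prod_rF_r^{(a_r)}$. Let $m_\lambda\in\Sym_a$ be the monomial symmetric polynomial. The $m_\lambda$ form a $\Z$-basis of $\Sym_a$.

The operators $E_{[k]}$ commute and square to zero, so $E_r^{(a)}$ acts as $\sum_{|A|=a}\prod_{k\in A}z_k^rE_{[k]}$. The same holds for $F$. Multiplying these expressions and comparing with \eqref{ops}, we get
\begin{equation}\label{match}
\rho(E_\lambda)=\chi(\sE^{(a)}_{m_\lambda}),\qquad
\rho(F_\lambda)=\chi(\sF^{(a)}_{m_\lambda}),\qquad
\rho(H_r)=\chi(\sH_{p_r})\quad(r\ge1).
\end{equation}

\begin{lem}\label{cartan}
For every $\phi\in\Sym$, the morphism $\chi(\sH_\phi)$ lies in $\rho(\dUZL)$.
\end{lem}

\begin{proof}
Let $p=\sum p_{lr}s^lt^r\in s\Z[t][[s]]$. The series
\[
\exp(E\otimes p)=\prod_{l,r}\ \sum_{a\ge0}(p_{lr}s^l)^aE_r^{(a)}
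\]
has coefficients in $\UZL$. It acts on $V_N[[s]]$ as the tensor product over $k$ of the matrices $\left(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\right)$ evaluated at $t=z_k$. The same holds for $F$ and lower triangular matrices.

With $w=1+s^2t$ we have
\[
\begin{pmatrix}1&0\\-st/w&1\end{pmatrix}
\begin{pmatrix}1&s\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\st&1\end{pmatrix}
\begin{pmatrix}1&-s/w\\0&1\end{pmatrix}
=\begin{pmatrix}w&0\\0&w^{-1}\end{pmatrix}.
\]
The product of the four corresponding exponentials has coefficients in $\UZL$. For every $N$ and $I$, it acts on $v_I$ by
\[
\prod_k(1+s^2z_k)^{\nu_k(I)}=\sum_re_r(I)s^{2r}.
\]
So its coefficient of $s^{2r}$ acts as $\chi(\sH_{e_r})$. The $e_r$ generate the ring $\Sym$, and the lemma follows.
\end{proof}

\section{Trace of the $2$-category $\U^*$}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $\chi$ and $\rho$ are faithful, and that $\chi(\Tr(\U^*))=\rho(\dUZL)$.

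The map $\theta$ is surjective by Proposition \ref{span}, and $\chi\theta$ is injective by Lemma \ref{indep}. Hence $\theta$ is bijective and $\chi$ is faithful.

Define a $\Q$-linear map
\[
\psi\colon T(n,m)\otimes\Q\to\dUL(n,m),\qquad
m_\mu\otimes p_{r_1}\cdots p_{r_l}\otimes m_\lambda\mapsto F_\mu H_{r_1}\cdots H_{r_l}E_\lambda .
\]
It is surjective, because ordered monomials span $\UL$ and $H_0$ becomes a scalar in the quotient. By \eqref{match} we have $\rho\psi=\Theta$, which is injective. Hence $\rho$ is faithful.

The image of $\chi$ is a linear subcategory of $\M$. By \eqref{match} it contains the generators $\rho(E_r^{(a)})$ and $\rho(F_r^{(a)})$, so it contains $\rho(\dUZL)$. Conversely, by Proposition \ref{span} the image of $\chi$ is generated by the morphisms $\chi(\sE^{(a)}_{m_\lambda})$, $\chi(\sF^{(b)}_{m_\mu})$ and $\chi(\sH_\phi)$. These lie in $\rho(\dUZL)$ by \eqref{match} and Lemma \ref{cartan}.

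Therefore $\chi^{-1}\rho\colon\dUZL\to\Tr(\U^*)$ is an isomorphism of linear categories.
\end{proof}

The isomorphism is the identity on objects. By \eqref{match} it satisfies
\[
E_r\mapsto[x^r],\qquad F_r\mapsto[(x^r)^*],\qquad
E_\lambda\mapsto\sE^{(a)}_{m_\lambda},\qquad F_\lambda\mapsto\sF^{(a)}_{m_\lambda},
\]
and $H_r\mapsto\sH_{p_r}$ for $r\ge1$. The bijectivity of $\theta$ also recovers the triangular decomposition of \cite{BHLZ}, with no condition on the sign of $n+m$.

\begin{cor}[Triangular decomposition]
For all $n,m\in\Z$, the abelian group $\Tr(\U^*)(n,m)$ is free. A basis is formed by the products $\sF^{(b)}_g\sH_\phi\sE^{(a)}_f$ with $2(a-b)=m-n$, where $g$, $\phi$ and $f$ run through any $\Z$-bases of $\Sym_b$, $\Sym$ and $\Sym_a$.
\end{cor}

\section{Trace of the $2$-category $\Udot$}\label{sec:dot}

In $\U$ the shifts $\langle l\rangle$ are retained and $2$-morphisms must have degree zero. Its Karoubi envelope $\Udot$ contains divided powers $\E^{(a)}$ and $\F^{(b)}$. Fix $n,m$ and let $\kappa=|n+m|/2$. For $a,b\ge0$ with $2(a-b)=m-n$, put $P_a=\F^{(b)}\E^{(a)}\onen$ if $n+m\ge0$, and $P_a=\E^{(a)}\F^{(b)}\onen$ otherwise. We use two results of \cite[Section 5]{KLMS}, both valid over $\Z$.
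\begin{enumerate}
\item Every object of $\Udot(n,m)$ is a direct sum of shifts of the $P_a$, and $K_0(\Udot)$ is the idempotented integral form of quantum $\fsl_2$.
\item The graded group of $2$-morphisms from $P_a$ to $P_{a'}$ has a basis of diagrams with one cup of thickness $i\ge0$ and one cap of thickness $j\ge0$, where $i-j=a'-a$, decorated by Schur functions \cite[Proposition 5.15]{KLMS}. The undecorated diagram has degree $i(i+\kappa)+j(j+\kappa)$ and is the identity when $i=j=0$. Nontrivial decorations raise the degree.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{companion}]
We follow \cite{BHLZ}. Let $\C$ be the full subcategory of $\Udot(n,m)$ on the objects $P_a\langle l\rangle$. By (1), $\Udot(n,m)$ is equivalent to the additive closure of $\C$, so the two categories have the same Hochschild--Mitchell homology \cite{Mit}.

By (2), each object of $\C$ has endomorphism ring $\Z$, and a nonzero morphism between different objects strictly increases $l$. So a chain group
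\[
\C(X_p,X_0)\otimes\C(X_{p-1},X_p)\otimes\dots\otimes\C(X_0,X_1)
\]
vanishes unless $X_0=\dots=X_p$. The Hochschild--Mitchell complex of $\C$ is therefore a direct sum of copies of the Hochschild complex of $\Z$, one for each object. Thus $\HH_i=0$ for $i>0$, and $\HH_0=\Tr$ is free on the classes of the identities of the $P_a\langle l\rangle$. These objects generate $K_0(\Udot(n,m))$, so $h$ is an isomorphism.
\end{proof}

\end{document}
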